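\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathrm{tr}\,}

\title{Simplex Kaleidoscope of Classical Signals and Optimal Quantum Coherent States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum Fourier transform turns $n$ coherent states at the vertices of a regular polygon into an orthonormal qudit basis. We find the best possible replacement for the polygon at a given mean photon number $E$. It is a kaleidoscope in $n-1$ modes whose vertices form a regular simplex. The polygon needs at least of order $n^2$ photons to make its vertices distinguishable, while the simplex has error below $e^{-E}$ for every $n$. For all $n$ and $E$, and against all sets of $n$ coherent states in any number of modes, we prove that the simplex minimizes the largest normalization constant, maximizes the Holevo information, and is optimal in every measurement problem that treats the $n$ labels symmetrically. In particular the strong simplex conjecture, which is false for the classical Gaussian channel, is true for coherent states. We classify the optimal sets. They need $n-1$ modes except at a discrete set of energies. The least number of modes over all energies is $\lfloor n/2\rfloor$, with one more when $n\equiv1 \pmod 4$ is not a square. When the number of modes grows as a noncritical power of $n$, we find the limiting optimal success probability and attain it by kaleidoscopes.
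\end{abstract}

\section{Introduction}

\subsection{Classical Signals and Simplex Kaleidoscope}

The mirrors $u_j=u_k$ in the hyperplane $u_0+\dots+u_{n-1}=0$ form a kaleidoscope, in which a suitably placed point has $n$ images at the vertices of a regular simplex. An old problem of communication theory asks whether these vertices are the best $n$ signals in white Gaussian noise. For signals of equal energy this is the weak simplex conjecture, recently proved by Mulgund \cite{Mulgund}; for the equality case see also \cite{Su}. If only the average energy is fixed, it is the strong simplex conjecture, which Steiner disproved \cite{Steiner}.

\subsection{Quantum Kaleidoscope and Optimal Qudits}

Pashaev and Ko\c{c}ak \cite{PK} placed $n$ coherent states of one mode on a regular polygon. They showed that the quantum Fourier transform makes these states orthogonal, with normalization given by the mod $n$ exponential functions, and proposed the result as a qudit. Such constructions now exist for finite groups acting on several modes \cite{Leverrier}. Among quantum spherical codes, simplex constellations were found numerically to perform better than polygons under loss \cite{Jain}. Here we ask which $n$ coherent states of given mean energy are closest to a qudit basis, with no assumption on symmetry or on the number of modes.

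The answer is again a kaleidoscope, orthogonalized by the same Fourier gate. Theorem \ref{spectrum} shows that it has optimal normalization constants and entropy. Theorem \ref{universal} shows that any measurement on any competitor can be reproduced on it, up to a known random relabelling of the signals. Theorem \ref{modes} finds the least number of modes in which the optimum can occur, and Theorem \ref{few} treats the case of much fewer modes.

Equiangular states themselves are well studied. Their error probability is computed in \cite{YKL,Helstrom}, their accessible information is the subject of \cite{ER,HU}, and their realization by coherent states appears in \cite{ML}. Closest to our optimality statements are the result of Hayashi \cite{Hayashi} that $e^{-E}$ is the least error for very large alphabets, and the sharp bounds on the success probability in terms of overlaps by Bagan, Calsamiglia, Bergou and Hillery \cite{Bagan} and by Pauwels, Pironio and Tavakoli \cite{PPT}. For pure signals, the value of the minimum error in Corollary \ref{list} can also be obtained from the inequality of \cite{Bagan} and Jensen's inequality. We go beyond this single figure of merit to all symmetric measurement problems, to the spectrum with arbitrary prior probabilities, and to the classification of the optimal sets, for every finite $n$.

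\subsection{Multimode Coherent States}

For $\alpha,\beta\in\mathbb C^m$ put $(\alpha,\beta)=\sum_l\bar\alpha_l\beta_l$. The coherent state $|\alpha\ra$ of $m$ modes has mean photon number $|\alpha|^2$, and
\begin{equation}\label{overlap}
\la\alpha|\beta\ra=e^{-\frac12|\alpha-\beta|^2+i\,\mathrm{Im}(\alpha,\beta)} .
\end{equation}
A \emph{constellation} is a list of vectors $\alpha_0,\dots,\alpha_{n-1}\in\mathbb C^m$, with repetitions allowed. Its \emph{energy} is $\frac1n\sum_j|\alpha_j|^2$ and its Gram matrix is $G_{jk}=\la\alpha_j|\alpha_k\ra$. We call the eigenvalues $\lambda_s$ of $G/n$ its \emph{weights}. They form the spectrum of $\frac1n\sum_j|\alpha_j\ra\la\alpha_j|$. If a unitary gate $Q$ makes the vectors $\sum_jQ_{sj}|\alpha_j\ra$ orthogonal, then their squared norms are the eigenvalues of $G$. So the normalization constants of the resulting qudit are
$$N_s=(n\lambda_s)^{-1/2}.$$
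The \emph{success probability} is
$$P=\max\ \frac1n\sum_j\la\alpha_j|M_j|\alpha_j\ra ,\qquad M_j\ge0,\quad \sum_jM_j=I .$$
It bounds the mean fidelity between the states $|\alpha_j\ra$ and any $n$ orthonormal vectors.

Throughout, $n\ge2$, $E>0$, $\omega=e^{2\pi i/n}$ (denoted $q^2$ in \cite{PK}), and
\begin{equation}\label{par}
\kappa=\frac{nE}{n-1},\qquad t=e^{-\kappa},\qquad \mu=\frac{1+(n-1)t}{n},\qquad \nu=\frac{1-t}{n}.
\end{equation}
For every probability vector $p$ we have
\begin{equation}\label{var}
\sum_{j,k}p_jp_k|\alpha_j-\alpha_k|^2=2\sum_jp_j|\alpha_j|^2-2\Big|\sum_jp_j\alpha_j\Big|^2 .
\end{equation}
We call a constellation \emph{perfect} if, for some real phases $\varphi_j$,
\begin{equation}\label{perfect}
\sum_j\alpha_j=0,\qquad G_{jk}=t\,e^{i(\varphi_k-\varphi_j)}\quad(j\ne k).
\end{equation}
By (\ref{overlap}) its squared distances all equal $2\kappa$, and by (\ref{var}) its energy is $E$. The perfect constellations will turn out to be exactly the optimal ones.

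\section{Cat States}

For $n=2$ the weights are $\frac12(1\pm|G_{01}|)$. By (\ref{overlap}) and (\ref{var}), energy at most $E$ implies $|G_{01}|\ge e^{-2E}=t$, with equality only for a pair $\pm\alpha$ with $|\alpha|^2=E$. This pair is perfect and gives the even and odd cat states, with
$$\mu=e^{-E}\cosh E,\qquad \nu=e^{-E}\sinh E .$$
In this familiar case one mode is enough at every energy.

\section{Trinity States}

\subsection{Trinity States in One Mode}

For $n=3$ the polygon $\alpha_j=\omega^j\sqrt E$ has $G_{j,j+1}=t\,e^{i\sqrt3E/2}$, where $t=e^{-3E/2}$. Hence
$$\lambda_s=\frac13\Big[1+2t\cos\Big(\frac{\sqrt3}{2}E-\frac{2\pi s}{3}\Big)\Big],\qquad G_{01}G_{12}G_{20}=t^3e^{i\,3\sqrt3E/2}.$$
The distances are those of a perfect constellation, but (\ref{perfect}) also requires the triple product to be positive. So the triangle is perfect exactly when
\begin{equation}\label{magic}
E=\frac{4\pi l}{3\sqrt3},\qquad l=1,2,\dots
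\end{equation}

\subsection{Trinity States in Two Modes}

The phase cancels if a second mode rotates in the opposite direction. For $\alpha_j=\sqrt{E/2}\,(\omega^j,\omega^{2j})$ all overlaps equal $t$, and the weights are $\frac13(1+2t,\,1-t,\,1-t)$. This constellation is perfect at every energy. For small $E$ its least weight is about $E/2$, against $E^2/2$ in one mode.

\section{Quartet States}

\subsection{Quartet States in Three Modes}

For $n=4$ the square is never perfect, since its sides and diagonals differ. The tetrahedron
$$\alpha_j=\sqrt{E/3}\,\big(i^j,\,(-1)^j,\,(-i)^j\big)$$
has all overlaps equal to $t=e^{-4E/3}$. For small $E$ its least weight $(1-t)/4$ is about $E/3$. The least weight of the square is then $\frac12e^{-E}(\sinh E-\sin E)$, which is about $E^3/6$.

\subsection{Quartet States in Two Modes}

The tetrahedron also fits into two modes, as $\alpha_j=\sqrt{E/3}\,(\sqrt2\,i^j,(-1)^j)$. Now $G_{j,j+1}=t\,e^{2iE/3}$ and $G_{j,j+2}=t$. At $E=3\pi l/2$, with $l$ a positive integer, we get $G_{jk}=t(-1)^{l(k-j)}$ for $j\ne k$, and the constellation is perfect. As for $n=3$, a mode can be saved at special energies.

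\section{Simplex Kaleidoscope of Coherent States}

\subsection{Quantum Fourier Transformation}

Choose \emph{charges} $r_1,\dots,r_m$ which generate $\mathbb Z_n$, and a vector $\beta\in\mathbb C^m$ with nonzero components. Let $\widehat R=\sum_lr_l\hat a_l^\dag\hat a_l$. By a \emph{kaleidoscope} we mean the constellation
$$|\alpha_j\ra=\omega^{j\widehat R}|\beta\ra,\qquad \alpha_j=(\omega^{jr_1}\beta_1,\dots,\omega^{jr_m}\beta_m).$$
The polygon of \cite{PK} is the case $m=r_1=1$. The operator $\Pi_s=\frac1n\sum_j\omega^{j(\widehat R-s)}$ projects onto total charge $s$ mod $n$. Therefore the states
\begin{equation}\label{qft}
|s\ra_\beta=\frac{\Pi_s|\beta\ra}{\sqrt{\lambda_s}}=\frac{N_s}{\sqrt n}\sum_{j=0}^{n-1}\omega^{-js}|\alpha_j\ra,\qquad \lambda_s=\la\beta|\Pi_s|\beta\ra,
\end{equation}
are orthonormal. The weight $\lambda_s$ is the probability that $\sum_lr_lk_l\equiv s$ mod $n$, where the $k_l$ are independent Poisson variables with means $|\beta_l|^2$. In particular it is positive.

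The success probability of a kaleidoscope is given by the formula for symmetric states \cite{Ban},
\begin{equation}\label{srm}
P=\frac1n\Big(\sum_s\sqrt{\lambda_s}\Big)^2 .
\end{equation}
Indeed, $|\alpha_j\ra=\sum_s\omega^{js}\sqrt{\lambda_s}\,|s\ra_\beta$, so this value is reached by the orthonormal basis $|e_j\ra=n^{-1/2}\sum_s\omega^{js}|s\ra_\beta$. Conversely, let $Y$ be diagonal in the basis (\ref{qft}), with entries $\sqrt{\lambda_s}\sum_r\sqrt{\lambda_r}$. The Cauchy--Schwarz inequality gives $|\alpha_j\ra\la\alpha_j|\le Y$, and so $P\le\frac1n\tr Y$.

\subsection{Simplex States}

The \emph{simplex kaleidoscope} uses each nonzero charge once, with equal amplitudes:
\begin{equation}\label{simplex}
\boxed{\ \sigma_j=\sqrt{\frac{E}{n-1}}\,\big(\omega^{j},\omega^{2j},\dots,\omega^{(n-1)j}\big),\qquad 0\le j\le n-1\ }
\end{equation}
Since $\sum_{l=1}^{n-1}(\omega^{dl}-1)=-n$ for $d\not\equiv0$, we have $\la\sigma_j|\sigma_k\ra=t$ for $j\ne k$. So this kaleidoscope is perfect, and
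$$\lambda_0=\mu,\qquad\lambda_1=\dots=\lambda_{n-1}=\nu .$$
Two elementary functions replace the $n$ exponential functions of the polygon.

\subsection{Number of Photons in Simplex States}

From $\hat a_l\Pi_s=\Pi_{s-l}\hat a_l$ we get $\hat a_l|s\ra_\beta=\beta_l\sqrt{\lambda_{s-l}/\lambda_s}\,|s-l\ra_\beta$. The mean photon number in $|s\ra_\beta$ is therefore $\frac{E}{n-1}(1-\lambda_s)/\lambda_s$, that is,
$$\frac{E(1-t)}{1+(n-1)t}\quad(s=0),\qquad \frac{E(n-1+t)}{(n-1)(1-t)}\quad(s\ne0).$$
As $E\to0$ these numbers tend to $0,1,\dots,1$. For the polygon they tend to $0,1,\dots,n-1$.

\subsection{Comparison with the Polygon}

Let $w_k=e^{-E}E^k/k!$. For the polygon $\sum_s\sqrt{\lambda_s}\le\sum_k\sqrt{w_k}$, and
$$\Big(\sum_k\sqrt{w_k}\Big)^2\le\sum_kw_k\big[(k-E)^2+E\big]\ \sum_k\frac1{(k-E)^2+E}\le2E\Big(\frac{\pi}{\sqrt E}+\frac1E\Big).$$
Here the last sum was bounded by the integral plus the maximum of its summand. From (\ref{srm}) and $\mu>\nu$ we obtain
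\begin{equation}\label{compare}
P_{\rm polygon}\le\frac{2\pi\sqrt E+2}{n},\qquad P_{\rm simplex}\ge n\nu>1-e^{-E}.
\end{equation}
For a fixed error $\varepsilon$ the polygon needs an energy at least of order $n^2$. For the simplex, $E=\ln(1/\varepsilon)$ is enough for every $n$.

\section{Optimality of Simplex Kaleidoscope}

\subsection{Normalization Constants and Entropy}

In this subsection the states may have unequal probabilities. The passage from purity to entropy is a form of the inequalities in \cite{HT,BS}, and we include a direct proof of it.

\begin{thm}\label{spectrum}
Let $\alpha_0,\dots,\alpha_{n-1}$ be a constellation in any number of modes, and $p$ a probability vector with $\sum_jp_j|\alpha_j|^2\le E$. Let $\lambda_0\ge\dots\ge\lambda_{n-1}$ be the $n$ largest eigenvalues of $\rho=\sum_jp_j|\alpha_j\ra\la\alpha_j|$. Let $f\in C^3(0,1]$ satisfy $f''>0$ and $f'''<0$, and put $f(0)=\lim_{u\to0}f(u)\le+\infty$. Then
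\begin{equation}\label{main1}
\sum_sf(\lambda_s)\ge f(\mu)+(n-1)f(\nu),\qquad\lambda_{n-1}\le\nu .
\end{equation}
In either inequality, equality holds if and only if $p$ is uniform and the constellation is perfect.
\end{thm}

\begin{proof}
Put $c=1-\sum_jp_j^2\le(n-1)/n$. If $c>0$, then (\ref{overlap}), (\ref{var}) and Jensen's inequality give
$$\tr\rho^2=1-c+\sum_{j\ne k}p_jp_ke^{-|\alpha_j-\alpha_k|^2}\ge1-c\,(1-e^{-2E/c}).$$
The function $c\,(1-e^{-2E/c})$ increases strictly with $c$, and for $c=0$ we have $\tr\rho^2=1$. Hence
\begin{equation}\label{purity}
\sum_s\lambda_s^2\ge\frac{1+(n-1)t^2}{n}=\mu^2+(n-1)\nu^2 .
\end{equation}
Equality holds here exactly when $p$ is uniform, $\sum_j\alpha_j=0$ and all squared distances equal $2\kappa$.

Write $\lambda^*=(\mu,\nu,\dots,\nu)$. Suppose first that $\lambda_0\ge\mu$. Use the tangent to $f$ at $\mu$ for $\lambda_0$, and the tangent at $\nu$ for the other eigenvalues. This gives
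$$\sum_sf(\lambda_s)\ge\sum_sf(\lambda^*_s)+\big(f'(\mu)-f'(\nu)\big)(\lambda_0-\mu)\ge\sum_sf(\lambda_s^*).$$
By strict convexity, equality requires $\lambda=\lambda^*$.

Suppose next that $\lambda_0<\mu$. Let $h$ be the quadratic polynomial with $h(\nu)=f(\nu)$, $h'(\nu)=f'(\nu)$ and $h(\mu)=f(\mu)$. Its leading coefficient is positive, because $f''>0$. For $0<u<\mu$ the interpolation remainder is
\begin{equation}\label{hermite}
f(u)-h(u)=\tfrac16f'''(\xi)\,(u-\nu)^2(u-\mu)
\end{equation}
with some $\xi\in(0,\mu)$. So $f\ge h$ on $[0,\mu]$. The inequality is strict at $\lambda_0$, since $\nu<1/n\le\lambda_0<\mu$. By (\ref{purity}) and $\sum_s\lambda_s=1$,
$$\sum_sf(\lambda_s)>\sum_sh(\lambda_s)\ge\sum_sh(\lambda_s^*)=\sum_sf(\lambda^*_s).$$

For the second inequality, suppose that all $d_s=\lambda_s-\nu$ are nonnegative. Their sum is $t=\mu-\nu$, and (\ref{purity}) says that $\sum_sd_s^2\ge t^2$. So only one $d_s$ is nonzero, and $\lambda=\lambda^*$.

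Thus equality in either case means $\lambda=\lambda^*$. Then (\ref{purity}) is an equality, so $p$ is uniform and $\sum_j\alpha_j=0$. The matrix $G-(1-t)I$ is then positive semidefinite of rank one, with diagonal entries $t$. This is (\ref{perfect}). Conversely, (\ref{perfect}) with uniform $p$ gives $\lambda=\lambda^*$.
\end{proof}

Taking $f(u)=u^{-\gamma/2}$ with $\gamma>0$, and $f(u)=-\ln u$, we see that the simplex minimizes every power sum $\sum_sN_s^\gamma$ and the product of the normalization constants. It also minimizes the largest of them:
$$\max_sN_s\ge(1-t)^{-1/2}.$$
The choice $f(u)=u\ln u$ gives the exact maximum of the Holevo information of $n$ coherent states with mean energy at most $E$:
\begin{equation}\label{holevo}
\max\,(-\tr\rho\ln\rho)=-\mu\ln\mu-(n-1)\nu\ln\nu .
\end{equation}
With $f(u)=\pm u^\gamma$ and (\ref{purity}), the simplex maximizes the R\'enyi entropy of every order $0<\gamma\le2$. Section \ref{areas} shows that this range cannot be extended for $n\ge3$.

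\subsection{Measurements on Simplex States}

We now enlarge the class of competitors. By \emph{classical signals} we mean $n$ equiprobable states $\rho_j$ of any finite number of modes, each a probability mixture of coherent states. Their energy is the mean photon number of $\frac1n\sum_j\rho_j$. Measurements have finitely many outcomes. The next lemma uses the Gram matrix method for transforming sets of states \cite{CJW}.

\begin{lem}\label{realize}
Let $w(z|j)$ be conditional probabilities such that $\sum_z\sqrt{w(z|j)w(z|k)}$ has the same value $B\ge t$ for all $j\ne k$. Then some measurement on $|\sigma_j\ra$ gives the outcome $z$ with probability $w(z|j)$.
\end{lem}

\begin{proof}
Since $0<t/B\le1$, there are unit vectors $|\eta_j\ra$ with all mutual overlaps $t/B$. The vectors $\sum_z\sqrt{w(z|j)}\,|z\ra\otimes|\eta_j\ra$ have the same Gram matrix as the $|\sigma_j\ra$. So they are the images of the $|\sigma_j\ra$ under an isometry defined on their span. Apply this isometry and measure $z$.
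\end{proof}

\begin{thm}\label{universal}
Let $\rho_j$ be classical signals of energy at most $E$, let $\{M_y\}$ be any measurement, and put $p(y|j)=\tr\rho_jM_y$. Then there is a measurement on the simplex kaleidoscope, with outcomes $(\pi,y)$ where $\pi$ is a permutation of the labels, such that
\begin{equation}\label{main2}
\la\sigma_j|M'_{\pi,y}|\sigma_j\ra=\frac1{n!}\,p(y|\pi(j))\qquad\text{for all } j,\pi,y .
\end{equation}
\end{thm}

\begin{proof}
Write $\rho_j=\mathbb E\,|\alpha_j\ra\la\alpha_j|$ with independent random vectors $\alpha_j$, and put $B_{jk}=\sum_y\sqrt{p(y|j)p(y|k)}$. For $j\ne k$, concavity of the square root, independence and the Cauchy--Schwarz inequality give
\begin{equation}\label{bhat}
\begin{split}
B_{jk}&\ge\mathbb E\sum_y\sqrt{\la\alpha_j|M_y|\alpha_j\ra\la\alpha_k|M_y|\alpha_k\ra}\\
&\ge\mathbb E\sum_y\big|\la\alpha_j|M_y|\alpha_k\ra\big|\ \ge\ \mathbb E\,\big|\la\alpha_j|\alpha_k\ra\big| .
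\end{split}
\end{equation}
By (\ref{var}), $\sum_{j\ne k}\mathbb E|\alpha_j-\alpha_k|^2\le2n^2E$. So (\ref{overlap}) and Jensen's inequality yield
\begin{equation}\label{mean}
B:=\frac1{n(n-1)}\sum_{j\ne k}B_{jk}\ge e^{-nE/(n-1)}=t .
\end{equation}
Let $w(\pi,y|j)$ be the right side of (\ref{main2}). For $j\ne k$ and uniformly random $\pi$, the pair $(\pi(j),\pi(k))$ is uniform among ordered pairs of different labels. Hence $\sum_{\pi,y}\sqrt{w(\pi,y|j)w(\pi,y|k)}=B$, and Lemma \ref{realize} applies.
\end{proof}

This is a comparison of experiments in the sense of Blackwell \cite{Blackwell}. Suppose that permutations act on a finite set of decisions $y$, and that a payoff satisfies $g(\pi(j),\pi y)=g(j,y)$. On the outcome $(\pi,y)$ take the decision $\pi^{-1}y$. The mean payoff is then
$$\frac1{n\cdot n!}\sum_{j,\pi,y}p(y|\pi(j))\,g(\pi(j),y)=\frac1n\sum_{j,y}p(y|j)\,g(j,y),$$
the same as for the signals $\rho_j$. This holds for all such payoffs at once. So \emph{the simplex kaleidoscope is optimal in every symmetric decision problem}, including problems with symmetric constraints, such as a fixed rate of inconclusive answers.

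Since $\pi$ is independent of $j$, the outcome $(\pi,y)$ also carries the same mutual information as the original outcome $y$. Thus the simplex maximizes the accessible information among equiprobable classical signals of energy at most $E$.

\subsection{Success Probability}

A measurement \emph{with list size $L$} returns $L$ labels and succeeds if the true label is among them. The case $L=1$ is minimum-error discrimination, and $L=n-1$ is state exclusion. The proof below extends to lists the Cauchy--Schwarz estimate given for $L=1$ in \cite{Bagan}.

\begin{cor}\label{list}
Let $1\le L\le n-1$. Over all classical signals of energy at most $E$, the largest success probability with list size $L$ is
\begin{equation}\label{PL}
P_L=\begin{cases}\dfrac1n\Big(\sqrt{L\mu}+\sqrt{(n-L)(1-\mu)}\Big)^2,&\mu>L/n,\\[2mm] 1,&\mu\le L/n.\end{cases}
\end{equation}
It is attained by the simplex kaleidoscope. If $\mu>L/n$, which always holds for $L=1$, then a constellation of energy at most $E$ attains $P_L$ if and only if it is perfect.
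\end{cor}

\begin{proof}
The outcomes $y$ are sets of $L$ labels. Let $P$ be the success probability of the given measurement, and put
$$b_{yj}=\sqrt{p(y|j)},\qquad u_y=\Big(\sum_{j\in y}b_{yj}^2\Big)^{1/2},\qquad v_y=\Big(\sum_{j\notin y}b_{yj}^2\Big)^{1/2}.$$
Then $\sum_yu_y^2=nP$ and $\sum_yv_y^2=n(1-P)$. By (\ref{mean}), the Cauchy--Schwarz inequality and the triangle inequality,
\begin{equation}\label{chain}
\begin{split}
n^2\mu\le\sum_y\Big(\sum_jb_{yj}\Big)^2&\le\sum_y\big(\sqrt L\,u_y+\sqrt{n-L}\,v_y\big)^2\\
&\le n\Big(\sqrt{LP}+\sqrt{(n-L)(1-P)}\Big)^2 .
\end{split}
\end{equation}
Write $\mu=\cos^2\theta$, $L/n=\cos^2\theta_L$ and $P=\cos^2\psi$, with angles in $[0,\pi/2]$. Then (\ref{chain}) says $\cos\theta\le\cos(\theta_L-\psi)$. So $\psi\ge\max(\theta_L-\theta,0)$, which is $P\le P_L$.

To attain the bound, let $w(y|j)=P_L/\binom{n-1}{L-1}$ for $j\in y$, and $w(y|j)=(1-P_L)/\binom{n-1}{L}$ otherwise. By symmetry its overlaps $B_{jk}$, $j\ne k$, have a common value $B$. The last two steps of (\ref{chain}) are equalities for $w$, so $1+(n-1)B=n\cos^2(\theta_L-\psi)\ge n\mu$. Thus $B\ge t$, and Lemma \ref{realize} applies. Any perfect constellation also attains $P_L$, since its Gram matrix is that of the simplex up to phases.

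Now let $\mu>L/n$, so that $0<P_L<1$, and let a constellation attain $P_L$. Then (\ref{bhat}), (\ref{mean}) and (\ref{chain}) are all equalities. From (\ref{mean}) we get $\sum_j\alpha_j=0$ and $|G_{jk}|=t$ for $j\ne k$. From (\ref{chain}), the nonzero vectors $(u_y)$ and $(v_y)$ are proportional, and $b_{yj}$ is constant on $j\in y$ and on $j\notin y$. So for some $y$ all $b_{yj}$ are positive. For this $y$, equality in (\ref{bhat}) gives
$$\la\alpha_j|M_y|\alpha_k\ra=b_{yj}b_{yk}\,G_{jk}/t\qquad(j\ne k).$$
Hence the vectors $M_y^{1/2}|\alpha_j\ra$ are parallel. Write them as $b_{yj}e^{i\varphi_j}|\chi\ra$ with a unit vector $|\chi\ra$. Then $G_{jk}=te^{i(\varphi_k-\varphi_j)}$.
\end{proof}

The case $L=1$ is the strong simplex conjecture for coherent states, together with all its equality cases. A pure-loss channel of transmissivity $\eta$ maps $|\alpha\ra$ to $|\sqrt\eta\,\alpha\ra$. So the results of this section also hold at its output, with $\eta E$ in place of $E$.

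\section{Number of Modes}

\subsection{Phase Structure of Perfect Constellations}\label{areas}

The number of modes \emph{occupied} by a constellation is the complex dimension of its span. Any further modes can be put in the vacuum by passive linear optics. Let
$$V=\Big\{u\in\mathbb R^n:\sum_ju_j=0\Big\},\qquad\Lambda=V\cap\mathbb Z^n .$$
If $\epsilon_0,\dots,\epsilon_{n-1}$ is the standard basis, then the vectors $b_j=\epsilon_j-\epsilon_0$, $j\ge1$, form a basis of $\Lambda$. Their Gram matrix $1+\delta_{jk}$ has determinant $n$. Call a skew-symmetric operator $K$ on $V$ \emph{integral} if $u\cdot Kv\in\mathbb Z$ for all $u,v\in\Lambda$. Integer phase ambiguities of this kind enter the general description of coherent Gram matrices in \cite{ML}. We need the following version, which also counts the modes.

\begin{lem}\label{skew}
Up to unitary maps of their spans, the constellations with $\sum_j\alpha_j=0$ and all squared distances $2\kappa$ correspond bijectively to the skew-symmetric operators $S$ on $V$ with operator norm $\|S\|\le1$. The number of occupied modes is
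\begin{equation}\label{rank}
m=n-1-\tfrac12\dim\ker(I+S^2).
\end{equation}
The constellation is perfect if and only if $K=\kappa S/2\pi$ is integral.
\end{lem}

\begin{proof}
Put $Tu=\sum_ju_j\alpha_j$ for $u\in V$. The distances give $\mathrm{Re}\,(Tb_j,Tb_k)=\kappa(1+\delta_{jk})$. Hence
$$(Tu,Tv)=\kappa\,(u\cdot v+i\,u\cdot Sv)$$
with a skew-symmetric $S$. The images of an orthonormal basis of $V$ have the Gram matrix $\kappa(I+iS)$. The nonzero eigenvalues of $iS$ come in opposite pairs. So this matrix is positive semidefinite exactly when $\|S\|\le1$, and its rank is (\ref{rank}). Conversely, such a matrix determines $T$ up to a unitary map, and then $\alpha_j=T(\epsilon_j-\frac1n\sum_k\epsilon_k)$.

Condition (\ref{perfect}) holds if and only if all products $G_{0j}G_{jk}G_{k0}$ are positive; for sufficiency take $\varphi_j=\arg G_{0j}$. By (\ref{overlap}) the phase of this product is $\mathrm{Im}(\alpha_j-\alpha_0,\alpha_k-\alpha_0)=\kappa\,b_j\cdot Sb_k$.
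\end{proof}

The simplex kaleidoscope is the case $S=0$. Unlike in the classical problem, a regular simplex in phase space need not be optimal.

The lemma also shows that the range of R\'enyi orders in the previous section is exact. For $n\ge3$ take a small $S\ne0$, so that $K$ is not integral, and take $p$ uniform. Then (\ref{purity}) is an equality, but $\lambda\ne\lambda^*$. The tangent argument with $f(u)=u^2$ now forces $\lambda_0<\mu$. For $f(u)=u^\gamma$ with $\gamma>2$ the sign of (\ref{hermite}) is reversed, so
$$\sum_s\lambda_s^\gamma<\sum_sh(\lambda_s)=\mu^\gamma+(n-1)\nu^\gamma .$$
This constellation has a larger R\'enyi entropy of order $\gamma$ than the simplex kaleidoscope.

\subsection{Least Number of Modes}

\begin{thm}\label{modes}
{\rm(a)} A perfect constellation in fewer than $n-1$ modes exists if and only if $\kappa=2\pi\|K\|$ for some integral $K\ne0$. Every bounded interval contains only finitely many such energies.

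{\rm(b)} The least number of modes occupied by a perfect constellation, over all $E>0$, is
$$m_{\min}(n)=\begin{cases}(n+1)/2,&n\equiv1\!\!\pmod4\ \text{ and $n$ is not a square},\\ \lfloor n/2\rfloor,&\text{otherwise}.\end{cases}$$
\end{thm}

\begin{proof}
(a) By (\ref{rank}), $m<n-1$ exactly when $\|S\|=1$, that is, when $\kappa=2\pi\|K\|$. The integral operators form a lattice, so only finitely many of them have norm below a given bound.

(b) \emph{Lower bound.} By (\ref{rank}), $m\ge(n-1)/2$, and so $m\ge\lfloor n/2\rfloor$. Suppose that $n\equiv1\pmod4$ and $m=(n-1)/2$. Then $S^2=-I$, so $K^2=-cI$ with $c>0$. The matrix of $K$ in the basis $b_j$ is rational, and therefore $c$ is rational. The integer skew-symmetric matrix $(b_j\cdot Kb_k)$ has determinant
$$n\det K=n\,c^{(n-1)/2}.$$
This determinant is the square of an integer, the Pfaffian. Since $(n-1)/2$ is even, $n$ must be a square.

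\emph{Construction.} It is enough to find a rational skew-symmetric $K$ on $V$ which satisfies $K^2=-c<0$ on a subspace of dimension $2d>0$ and vanishes on its orthogonal complement. After multiplication by an integer, $K$ is integral. Then $S=K/\|K\|$ and $\kappa=2\pi\|K\|$ give a perfect constellation in $n-1-d$ modes.

The cases $n=2,3$ were settled in Sections 2 and 3, so let $n\ge4$. By Lagrange's four-square theorem there is a quaternion $v$ with integer coordinates and $|v|^2=n$. Regard it as a vector in the first four coordinates of $\mathbb R^n$. The vectors $\mathbf iv,\mathbf jv,\mathbf kv$ and the last $n-4$ standard vectors form an orthogonal basis of $v^\perp$. The vectors $v$ and $(1,\dots,1)$ have equal length, so they either coincide or are exchanged by a rational reflection. Thus $V$ has a rational orthogonal basis consisting of $n-4$ \emph{short} vectors of squared length $1$ and three \emph{long} vectors of squared length $n$.

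If $x,y$ are orthogonal and $|y|^2=c|x|^2$, then
$$Kx=y,\qquad Ky=-cx$$
is skew-symmetric on their plane and has square $-c$. We call this \emph{pairing} $x$ with $y$. There are four cases.

\begin{itemize}
\item If $n$ is even, pair the short vectors among themselves, and pair two long vectors. Here $c=1$ and $d=(n-2)/2$, so $m=n/2$.

\item If $n$ is an odd square, divide the long vectors by $\sqrt n$ and pair all $n-1$ vectors. Then $m=(n-1)/2$.

\item If $n\equiv1\pmod4$ is not a square, pair $n-5$ short vectors among themselves, and pair two long vectors. Here $d=(n-3)/2$, so $m=(n+1)/2$.

\item If $n\equiv3\pmod4$, take $c=n$ and pair three short vectors with the three long ones. There remain $n-7$ short vectors. If $n\equiv7\pmod8$, split them into blocks of eight, regard each block as a pair of quaternions, and put $K(x,y)=(-\bar vy,vx)$. If $n\equiv3\pmod8$, then $n$ is a sum of three squares by Legendre's theorem, so there is a purely imaginary integer quaternion $v'$ with $|v'|^2=n$. Split the remaining vectors into blocks of four and put $Kx=v'x$. In both subcases $K$ is skew-symmetric and $K^2=-n$ on all of $V$. So $m=(n-1)/2$.\qedhere
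\end{itemize}
\end{proof}

For $n=2,3,\dots,9$ the values of $m_{\min}$ are $1,1,2,3,3,3,4,4$. In particular, the polygon of \cite{PK} attains the optimal entropy or success probability only for $n=2$, and for $n=3$ at the energies (\ref{magic}).

For a prime $n\equiv3\pmod4$ the minimum is reached by a kaleidoscope. Take the $(n-1)/2$ nonzero quadratic residues as charges, with equal amplitudes. For $d\not\equiv0$ the Gauss sum is $\sum_l\omega^{dr_l}=(-1\pm i\sqrt n)/2$, which gives $G_{jk}=t\,e^{\pm i\kappa/\sqrt n}$. This kaleidoscope is perfect whenever $\kappa$ is a multiple of $2\pi\sqrt n$.

\subsection{Kaleidoscopes in Few Modes}

With fewer than $\lfloor n/2\rfloor$ modes no constellation is perfect, but kaleidoscopes can still be asymptotically optimal. Let
$$\tau_k(E)=e^{-E}\sum_{i\ge k}\frac{E^i}{i!}.$$
The upper bound below is a dimension count of the kind used for strong converses \cite{WW}. The construction uses the hashing property of random subset sums \cite{IN}.

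\begin{thm}\label{few}
Let $k\ge1$. Every constellation in $m$ modes satisfies
\begin{equation}\label{upper}
\sqrt P\le\Big[\frac1n\sum_j\tau_k(|\alpha_j|^2)\Big]^{1/2}+\Big[\frac1n\binom{m+k-1}{k-1}\Big]^{1/2}.
\end{equation}
If $\binom mk>n$, there is a kaleidoscope of energy $E$ in $m$ modes with
\begin{equation}\label{lower}
P\ge\tau_k(E)\,\frac{1-k(k-1)/2m}{1+n/\binom mk}\,.
\end{equation}
Consequently, fix $k$ and $E$, and let $n\to\infty$ with $m^{k-1}/n\to0$ and $m^k/n\to\infty$. If all $|\alpha_j|^2\le E$, the optimal success probability tends to $\tau_k(E)$. If only the mean energy is bounded by $E$, it tends to $\max_{0<\theta\le1}\theta\,\tau_k(E/\theta)$.
\end{thm}

\begin{proof}
Let $\Pi$ project onto the states with fewer than $k$ photons. Its rank is $D=\binom{m+k-1}{k-1}$. For any measurement,
$$\sum_j\big\|M_j^{1/2}\Pi|\alpha_j\ra\big\|^2\le\sum_j\tr M_j\Pi=D,\qquad\big\|M_j^{1/2}(I-\Pi)|\alpha_j\ra\big\|^2\le\tau_k(|\alpha_j|^2).$$
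The triangle inequality gives (\ref{upper}).

Now choose the charges independently and uniformly in $\mathbb Z_n$. Let $\xi_s$ be the fraction of the $k$-element sets of modes whose charges add up to $s$. Two different sets have equal sums with probability $1/n$. Taking expectations, we find a choice of charges with
$$\sum_s\xi_s^2\le\frac1n+\binom mk^{-1}<\frac2n .$$
Such a distribution $\xi$ is not supported on a proper subgroup, so these charges generate $\mathbb Z_n$.

Take $|\beta_l|^2=E/m$. The photon counts can be generated by drawing a Poisson number of photons with mean $E$, and sending each photon independently to a uniformly chosen mode. Consider the event that there are at least $k$ photons and that the first $k$ of them go to different modes. Its probability is
$$W\ge\tau_k(E)\Big(1-\frac{k(k-1)}{2m}\Big).$$
Given this event, the distribution $\xi'$ of the total charge is the convolution of $\xi$ with the charge distribution of the other photons. Hence $\sum_s\xi_s'^2\le\sum_s\xi_s^2$ and $\lambda_s\ge W\xi'_s$. H\"older's inequality gives $(\sum_s\sqrt{\xi'_s})^2\sum_s\xi_s'^2\ge1$. Together with (\ref{srm}) this proves (\ref{lower}).

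The first limit follows from (\ref{upper}) and (\ref{lower}), because $\tau_k$ is increasing. For the second, note that $\tau_k$ is bounded, vanishes at $0$, is convex on $[0,k-1]$ and is concave afterwards. Its least concave majorant therefore follows the tangent from the origin and then $\tau_k$ itself, so it equals $\max_{0<\theta\le1}\theta\,\tau_k(E/\theta)$. By (\ref{upper}) and Jensen's inequality this bounds the limit from above. It is attained by a kaleidoscope with $\lfloor\theta n\rfloor$ vertices and energy $E/\theta$, with the remaining signals in the vacuum.
\end{proof}

Thus $m=\lceil n^\delta\rceil$ modes, for any fixed $\delta>0$, already give a prescribed error at an energy independent of $n$. For $k\ge2$ and small $E$ the maximum is reached at $\theta<1$. So unequal energies, which give no advantage when the number of modes is free, do help when it is limited.

\medskip

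The results above concern the distinguishability and the normalization of qudits built from coherent states. They make no claim about error correction, thermal noise or nonclassical signals. The exact optimum at finite $n$ remains open when there are too few modes for a perfect constellation. So does the limit in Theorem \ref{few} in the critical case, where $m^k$ is proportional to $n$.

\end{document}
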